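# Ricci flow from a compact ball to complete hyperbolic space: general initial metrics, a sharp threshold, and loss of a collar

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Li proved that the normalized Ricci flow of a ball of constant negative curvature converges to a complete hyperbolic metric if the prescribed boundary mean curvature satisfies certain monotonicity conditions. For arbitrary rotationally symmetric initial metrics in dimension $n\ge3$, and boundary mean curvature with lower limit above $n-1$, we give a necessary and sufficient condition for convergence and prove an exponential rate. Convergence holds for every such metric without minimal spheres once the boundary mean curvature is large enough. For Li's initial metrics we replace monotonicity by a sharp pointwise inequality. Under mild conditions the limit is defined on the whole open ball, but rapidly oscillating boundary data can confine it to a strictly smaller ball.

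## 1. Introduction

Let $n\ge3$ and $q=n-1$. Put $M_r=\{x\in\mathbb R^n:|x|<r\}$ and $M=M_{r_0}$. We study
$$
\partial_tg=-2(\operatorname{Ric}_g+qg),\quad g(0)=g_0,\qquad H_g=\eta(t),\quad [g^T]=[g_{\mathbb S^q}]\ \text{ on }\partial M. \tag{1.1}
$$
Here $H_g$ is the mean curvature and $[g^T]$ is the induced conformal class.

Throughout, $g_0$ is smooth and rotationally symmetric on $\overline M$, and $\eta$ is smooth and positive on $[0,\infty)$. We assume the compatibility conditions of all orders. These only prescribe the Taylor series of $\eta$ at $t=0$.

By Gianniotis [G, Theorems 1.2–1.4], transferred to the normalized flow by the usual change of scale, (1.1) has a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then the curvature or the second fundamental form of $\partial M$ is unbounded. By uniqueness,
$$g=a(r,t)^2dr^2+b(r,t)^2g_{\mathbb S^q}.$$
Let $s=\int_0^r a\,dr$, $S(t)=s(r_0,t)$, $S_0=S(0)$ and $B(t)=b(r_0,t)$. We say that $g$ has *no minimal spheres* if $b_r>0$.

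### Previous results

For $m>0$ put
$$
\xi(t)=1+(m-1)e^{-2qt},\qquad \bar\eta(t)=q\,\xi(t)^{-1/2}\coth\big(S_0/\sqrt m\big). \tag{1.2}
$$
If $g_0=mg_{-1}$, where $g_{-1}$ has curvature $-1$, and $\eta=\bar\eta$, then the solution is $\xi(t)g_{-1}$. We call this the *model solution*. Its limit is incomplete.

Li ([L1] for $m=1$, [L2, Theorem 1.1] for $m\ne1$) takes $g_0=mg_{-1}$ and $\eta=\bar\eta+\rho$ with $\rho(0)=0$. He assumes that:

- $\rho'\ge0$ for all $t$, and $\rho'>0$ for small $t>0$;
- if $m>1$, then $\rho'\ge q(1-\xi^{-1})\rho$ for all $t$, with a stronger inequality for small $t$.

He proves that $T=\infty$ and that $g(t)$ converges locally uniformly in $M$ to a complete hyperbolic metric. No rate is given. As far as I know, these are the best previous results on this problem for $n\ge3$. Which functions $\eta$ give convergence is Question 1.1 of [L1].

Surfaces are treated in [L1, L2, L3]. For *complete* rotationally symmetric asymptotically hyperbolic metrics, Bahuaud and Woolgar [BW] proved convergence when the tangential sectional curvature (that of planes tangent to the orbits) is negative.

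### New results

We say that the flow **hyperbolizes** if $T=\infty$ and, for some $r_*\in(0,r_0]$, $g(t)$ converges in $C^\infty_{\rm loc}(M_{r_*})$ to a complete metric $g_\infty$ of curvature $-1$. No diffeomorphisms are applied. Completeness determines $r_*$ uniquely.

Let $\eta_\infty=\liminf_{t\to\infty}\eta(t)$. For $\eta_\infty>q$ define
$$
B_c=\frac{q}{\sqrt{\eta_\infty^2-q^2}},\qquad \lambda_*=\frac{4q(\eta_\infty-q)}{\eta_\infty+\sqrt{\eta_\infty^2+8q}},
$$
with $B_c=0$ and $\lambda_*=2q$ if $\eta_\infty=\infty$. Thus $B_c$ is the area radius of the geodesic sphere of mean curvature $\eta_\infty$ in $\mathbb H^n$.

**Theorem 1 (criterion and rate).** *Let $g_0$ be any rotationally symmetric metric.*

*(a) Suppose $\eta_\infty>q$. The flow hyperbolizes if and only if $T=\infty$ and $\liminf_{t\to\infty}B(t)>B_c$. In that case*
$$\|g(t)-g_\infty\|_{C^j(K)}=O(e^{-\lambda t})$$
*for every $j$, every compact $K\subset M_{r_*}$ and every $\lambda<\lambda_*$. Moreover $b(r,t)\to\infty$ for $r\ge r_*$.*

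*(b) If $\limsup_{t\to\infty}\eta<q$, then $T<\infty$.*

The next two theorems give conditions on the data alone.

**Theorem 2 (sharp threshold).** *Fix $m>0$, define $\bar\eta$ by (1.2), and suppose that $g$ is not the model solution. Let $L$ be the tangential sectional curvature of $g_0$.*

*(a) If $L\le-1/m$ and $\eta\ge\bar\eta$, then the flow hyperbolizes.*

*(b) If $g_0$ has no minimal spheres, $L\ge-1/m$ and $\eta\le\bar\eta$, then $T<\infty$.*

**Theorem 3 (no curvature assumption).** *For every $g_0$ without minimal spheres there are $t_0,\Lambda>0$ with the following property. If $\eta\ge\eta(0)/2$ on $[0,t_0]$ and $\eta\ge\Lambda$ on $[t_0,\infty)$, then the flow hyperbolizes.*

**Theorem 4 (domain of the limit).** *Suppose that $\eta_\infty>q$ and that the flow hyperbolizes.*

*(a) We have $r_*=r_0$ if either*

- *(i) $\eta'\ge-\eta(\eta^2-q^2)/q$ for all large $t$, or*
- *(ii) $\eta(t)$ has a finite limit.*

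*(b) Let $f>1$ be smooth and $2\pi$-periodic, and let $\langle\cdot\rangle$ denote the mean over a period. Suppose that*
$$
(q-1)\big(\langle f^2\rangle-1\big)>(q+\sqrt q)\big(\langle f\rangle^2-1\big). \tag{1.3}
$$
*There is $\omega_0=\omega_0(n,f)$ such that $r_*<r_0$ whenever $\omega\ge\omega_0$ and $\eta(t)=qf(\omega t)$ for all large $t$.*

In Li's setting these theorems give the following.

**Corollary.** *Let $g_0=mg_{-1}$ with $m>0$, and let $\eta=\bar\eta+\rho$ with $\rho\not\equiv0$.*

1. *If $\rho\ge0$, the flow hyperbolizes exponentially fast. If also $\liminf_{t\to\infty}\rho'\ge0$, or $\rho$ has a finite limit, then $r_*=r_0$.*
2. *If $\rho\le0$, then $T<\infty$.*
3. *There is a bounded $\rho\ge0$ for which $r_*<r_0$.*

Item 1 contains Li's case. It also shows that an arbitrarily small, compactly supported $\rho\ge0$ suffices. Item 3 shows that $\rho\ge0$ alone does not give convergence on all of $M$.

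For item 3, let $f$ be a constant larger than $\sup\bar\eta/q$ plus a nonnegative bump with mean $1$ and large mean square. Then (1.3) holds. Choose $\eta\ge\bar\eta$ equal to $\bar\eta$ near $t=0$ and to $qf(\omega t)$ for large $t$.

Li allows $\eta\in C^k$ with $k\ge2$. We use smooth data in order to quote [G] verbatim. Our estimates use only one derivative of $\eta$ and $C^{4,2}$ regularity of $g$ up to the boundary, so they also apply to his solutions.

**Methods and credit.** The area-radius coordinate, and maximum principles for quantities like $\ell$ and $\psi$ below, are used in [OW, BW]. The use of Sturm's theorem and of the difference of the two sectional curvatures comes from [AK]. The ratio $a/b$ in the proof of Theorem 4(a)(i) is taken from [L1, L2], and the blow-up barrier in §4 is of the type used in [LN]. The main new tools are the radius identity (2.9), the barriers of Lemma 3.1, and the weighted lengths (2.12). Identity (2.9) plays the role that Gauss–Bonnet plays for surfaces in the appendix of [L2].

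## 2. Preliminaries

Put $\kappa=\eta/q$, $\partial_s=a^{-1}\partial_r$, and
$$
w=b_s,\qquad h=\frac wb,\qquad k=\frac{b_{ss}}b,\qquad \ell=\frac{w^2-1}{b^2},\qquad D=k-\ell .
$$
The radial and tangential sectional curvatures are $-k$ and $-\ell$. At the centre, $w=1$ and $D=0$. On radial functions $\Delta=\partial_s^2+qh\partial_s$, and
$$
\ell_s=2hD,\qquad h_s=k-h^2=D-b^{-2}. \tag{2.1}
$$
The flow equation reads
$$
(\log a)_t=q(k-1),\qquad (\log b)_t=D+q(\ell-1). \tag{2.2}
$$
Using $(u_s)_t=(u_t)_s-q(k-1)u_s$, we obtain successively
$$w_t=w_{ss}+(q-2)hw_s-(q-1)\ell w, \tag{2.3}$$
$$h_t=D_s+qhD-qh(\ell-1)=\Delta h+qh(1-h^2)+2(q-1)hb^{-2}, \tag{2.4}$$
$$\ell_t=\Delta\ell+4b^{-2}D-2D^2+2q\ell(1-\ell), \tag{2.5}$$
$$D_t=\Delta D-2\big[q(2\ell-1)+nb^{-2}\big]D. \tag{2.6}$$
On $\partial M$ we have $h=\kappa$, and hence
$$
\ell=\kappa^2-B^{-2},\qquad D_s+q\kappa D=\kappa'+q\kappa(\ell-1). \tag{2.7}
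$$

**Lemma 2.1.** *The condition $w>0$ is preserved. If $T=\infty$, then $w>0$ for all large $t$.*

*Proof.* We have $w>0$ near the centre and on $\partial M$. The first assertion follows from the maximum principle for (2.3).

By the Sturm theorem [A], the number of zeros of $w(\cdot,t)$ is finite for $t>0$, is nonincreasing, and drops whenever a multiple zero occurs. So for large $t$ this number is constant and all zeros are simple. If there are any, the innermost zero is a smooth curve $r_1(t)$ on which $w_s<0$. Along it,
$$\frac d{dt}b=w_s-\frac{q-1}b-qb\le-\frac{q-1}b .$$
This cannot hold for infinite time. ∎

In the rest of §2 and in §3 we assume $w>0$.

**Logistic comparison.** We have $4b^{-2}D=2\ell_s/(bw)$. At the centre, (2.5) becomes $\ell_t=(q+3)\ell_{ss}+2q\ell(1-\ell)$. So the maximum principle applies to (2.5) on all of $M$.

Thus, if $\mu'\le2q\mu(1-\mu)$, the inequality $\ell\ge\mu(t)$ propagates from the parabolic boundary to the interior. The same holds with both inequalities reversed. The supersolutions $\mu_0+Ce^{-2qt}$, with $\mu_0\ge1$ and $C\ge0$, show that if $T=\infty$, then
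$$
\limsup_{t\to\infty}\max_{\overline M}\ell\le\max\Big\{1,\limsup_{t\to\infty}\kappa^2\Big\}. \tag{2.8}
$$

**Rescaling.** Let $\xi>0$ be any solution of $\xi'=2q(1-\xi)$ for $t\ge t_1$. Then $1/\xi$ solves the logistic equation $\mu'=2q\mu(1-\mu)$. The metric $\tilde g=g/\xi$ solves the normalized flow in the time $\tau=\int_{t_1}^t dt/\xi$, and
$$\tilde\ell=\xi\ell,\qquad\tilde\kappa=\sqrt\xi\,\kappa,\qquad\tilde B=B/\sqrt\xi .$$
We have $\xi-1=O(e^{-2qt})$, and $\tau-t$ converges. Therefore rescaling does not affect hyperbolization, $r_*$, $\eta_\infty$, or convergence rates below $2q$.

**The radius.** Let $\bar w=\sqrt{1+b^2}$. Then
$$
\frac{s_t}q=\frac b{w+\bar w}\,(\ell-1)+\int_0^s\frac{w+b^2/\bar w}{w+\bar w}\,(\ell-1)\,ds . \tag{2.9}
$$
Indeed, the first term on the right equals $h-\sqrt{1+b^{-2}}$. It vanishes at the centre, and its $s$-derivative is $k-h^2+w/(b^2\bar w)$. The integrand equals $h^2-1-w/(b^2\bar w)$. These two expressions add up to $k-1$, as (2.2) requires.

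Both weights multiplying $\ell-1$ in (2.9) lie in $(0,1)$ away from the centre. In particular,
$$
\ell\ge1\text{ on }\overline M\quad\Longrightarrow\quad s_t\ge0,\quad b\ge\sinh s,\quad S'\ge q\big(\kappa-\sqrt{1+B^{-2}}\big)\ge q(\kappa-\coth S). \tag{2.10}
$$
If $\ell\le1$, all the inequalities in (2.10) are reversed.

Integrating $k\,ds=b^{-1}dw$ by parts also gives
$$S'/q=\kappa-B^{-1}+\int_0^B(w-1)b^{-2}\,db-S.$$
If $\ell\ge-A$ with $A>0$, then $w-1\ge-\min\{1,Ab^2\}$. Hence
$$
\ell\ge-A\text{ on }\overline M\quad\Longrightarrow\quad S'\ge q\big(\kappa-B^{-1}-2\sqrt A-S\big). \tag{2.11}
$$

**Weighted lengths.** For $p>1$ let $W_p=\int_0^Sb^p\,ds$. By (2.2),
$$(\log ab^p)_t=(q+p)k+p(q-1)\ell-q(1+p).$$
Since $\int b^pk\,ds=\kappa B^p-(p-1)\int b^ph^2\,ds$, we get
$$
W_p'=(q+p)\kappa B^p+\int_0^Sb^p\Big[(q-p^2)h^2-\frac{p(q-1)}{b^2}-q(1+p)\Big]ds,\qquad B^p=p\int_0^Sb^ph\,ds. \tag{2.12}
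$$

## 3. Lower barriers and continuation

Use $b$ as the radial coordinate, and let a dot denote the time derivative at fixed $b$. Equations (2.2) and (2.3) give
$$
\dot w=w^2w_{bb}+\Big(\frac{q-1-w^2}b+qb\Big)w_b+(q-1)\frac{w(1-w^2)}{b^2}. \tag{3.1}
$$
Set $x=b^2$, $z=w^2$ and
$$\psi=\ell/z=(1-z^{-1})/x .$$
Then $\psi$ is a smooth function of $x\in[0,B^2]$. Substituting $w=(1-x\psi)^{-1/2}$ in (3.1) yields
$$
\dot\psi=\mathcal L_z\psi+6z^2(x\psi_x+\psi)^2, \tag{3.2}
$$
where
$$\mathcal L_zu=4z(xu_{xx}+2u_x)+2(q-1)u_x+2q(xu_x+u).$$

**Lemma 3.1.** *Let $\alpha\ge0$ and $0\le\beta\le\frac12$. Let $\underline\psi$ be one of*
$$
\psi_1=-\frac\alpha{\frac14+x},\qquad \psi_2=\frac\beta{5+x}-\frac{\alpha e^{-qt/4}}{(\frac14+x)^{9/8}} .
$$
*If $\psi\ge\underline\psi$ on the parabolic boundary of $\overline M\times[t_1,t_2]$, then $\psi\ge\underline\psi$ throughout.*

*Proof.* For $G=(\epsilon+x)^{-\gamma}$ we have
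$$
\frac{\mathcal L_zG}G=\frac\gamma{\epsilon+x}\Big[4z\Big(\frac{(\gamma+1)x}{\epsilon+x}-2\Big)-2(q-1)+2q\epsilon\Big]-2q(\gamma-1).
$$
Let $0<z\le2$, and recall that $q\ge2$. The square bracket is

- at most $2-\frac32q<0$ if $(\epsilon,\gamma)=(\frac14,1)$;
- at most $3-\frac32q\le0$ if $(\epsilon,\gamma)=(\frac14,\frac98)$;
- at least $8q-14>0$ if $(\epsilon,\gamma)=(5,1)$.

So $\dot\psi_i\le\mathcal L_z\psi_i$ for $i=1,2$ whenever $0<z\le2$.

Where $u=\psi-\underline\psi$ is negative, $z^{-1}=1-x\psi\ge1-x\underline\psi\ge\frac12$. Hence $\dot u\ge\mathcal L_zu$ there.

Suppose that $e^{-(2q+1)t}u$ has a negative minimum. At that point $\dot u\le(2q+1)u$ and $\mathcal L_zu\ge2qu$. The latter also holds if $x=0$, because then $u_x\ge0$. This is a contradiction. ∎

Note that
$$
\psi\ge\psi_1\quad\Longrightarrow\quad w\ge(1+\alpha)^{-1/2}\quad\text{and}\quad\ell\ge-4\alpha. \tag{3.3}
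$$
The second inequality holds because $z<1$ wherever $\ell<0$.

**Lemma 3.2.** *If $g_0$ has no minimal spheres and $T<\infty$, then $\inf_{[0,T)}B=0$.*

*Proof.* Suppose $\inf B>0$. On $\partial M$ we have $\psi=B^{-2}-\kappa^{-2}B^{-4}$. So Lemma 3.1 gives $\psi\ge\psi_1$ for some $\alpha$, and $\ell$ is bounded below. It is bounded above by logistic comparison and (2.7).

The zeroth-order coefficient in (2.6) is therefore bounded above. For large $N$, the function $e^{-Nt}D$ has no positive maximum or negative minimum in the interior at a positive time; recall that $D=0$ at the centre. At such an extremum on the boundary $DD_s\ge0$, and (2.7) gives
$$|D|\le|\kappa'|/(q\kappa)+|\ell-1|.$$
Hence the curvature is bounded. So is the second fundamental form $\kappa g^T$, which contradicts [G]. ∎

## 4. Proof of Theorem 1

**Part (b).** Suppose $T=\infty$. From some time $t_1$ on, $w>0$ and $\kappa<1$. Choose $\xi\le1$ with $1/\xi(t_1)\ge\max\ell(\cdot,t_1)$. Logistic comparison gives $\ell\le1/\xi$.

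After rescaling, $\ell\le1$ and still $\limsup\kappa<1$. The reversed form of (2.10) gives $\limsup S'<0$, which is impossible.

**Part (a).** If the flow hyperbolizes, then by Lemma 2.1 we have $B(t)\ge b(r,t)$ for large $t$. The limit of $b(r,t)$ is unbounded as $r\uparrow r_*$, so $B\to\infty$.

Conversely, assume $T=\infty$ and $\liminf B>B_c$.

**Step 1: reduction to $\ell\ge1$.** There are $t_1$ and $\kappa_1,B_1>0$ with $\kappa_1^2>1+B_1^{-2}$ such that
$$w>0,\qquad\kappa\ge\kappa_1,\qquad B\ge B_1\qquad(t\ge t_1).$$
For $t\ge t_1$ we then have, on $\partial M$,
$$\ell>1,\qquad B^2\psi=1-(\kappa B)^{-2}\ge\beta:=\min\Big\{\frac12,\frac{B_1^2}{1+B_1^2}\Big\}.$$
Take $\alpha$ so large that $\psi\ge\psi_2$ at time $t_1$. By Lemma 3.1 this inequality persists. For large $t$, $\psi_2>0$ on all of $[0,\infty)$. So $\min_{\overline M}\ell>0$ at some time $t_2\ge t_1$.

Choose $\xi>1$ with $1/\xi(t_2)\le\min\ell(\cdot,t_2)$. Logistic comparison gives $\ell\ge1/\xi$ for $t\ge t_2$. After rescaling we may therefore assume
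$$
w>0\quad\text{and}\quad\ell\ge1\qquad\text{for all }t\ge0 . \tag{4.1}
$$
By (2.10), $\liminf S'>0$, and so $B\ge\sinh S\to\infty$. Applying (2.10) again gives
$$c_*:=\liminf_{t\to\infty}S(t)/t\ge\eta_\infty-q.$$

**Step 2: an interior estimate.** Let $0<c<c_*$ and $p>0$ satisfy $p^2+(q+c)p<2q$. We claim that, for some $C$,
$$
0\le\ell-1\le Ce^{-p(ct-s)}\qquad\text{wherever }s\le ct-C. \tag{4.2}
$$
Choose $N$ so large that $S(t)>ct-N$ for all $t$ and
$$E:=p^2+\Big(q+c+\frac{q+3}N\Big)p-2q<0.$$
Put
$$\chi(s)=\sqrt{N^2+s^2},\qquad y=ct-N-\chi(s),\qquad\Phi(y)=\frac2{\sinh^2(py/2)}.$$
Then $0\le\chi'\le\min\{1,s/N\}$ and $\chi''\le1/N$. For $y>0$,
$$-\Phi'=p\Phi\sqrt{1+\Phi/2},\qquad\Phi''=p^2\Phi\big(1+\tfrac34\Phi\big).$$

The region $\{y>0\}$ meets neither $\{t=0\}$ nor $\partial M$, and $\Phi\to\infty$ as $y\downarrow0$. If $\ell-1<\Phi(y)$ fails somewhere in this region, there is a first point of equality. Since $s_t\ge0$, at that point
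$$\ell_t\ge-c|\Phi'|,\qquad\ell_s=|\Phi'|\chi',\qquad\ell_{ss}\le\Phi''+|\Phi'|/N .$$
Also $b\ge s$, $w\ge1$ and $h=\sqrt{\ell+b^{-2}}\le\sqrt{1+\Phi}+1/s$. Equation (2.5), or its form at the centre, now gives
$$
0\le\Phi''+\Big(c+q\sqrt{1+\Phi}+\frac{q+3}N\Big)|\Phi'|-2q\Phi(1+\Phi)\le E\,\Phi(1+\Phi)<0 .
$$
This contradiction proves (4.2).

**Step 3: derivatives.** Regard $v=(w-1)/b^2=\ell/(1+w)$ as a smooth radial function of $X\in\mathbb R^{n+2}$, where $|X|=b$. By (3.1),
$$
\dot v=w^2\Delta_{\mathbb R^{n+2}}v+\big[q-(q-1)(w+1)v\big]X\cdot\nabla v+2qv-(q-1)(w+2)v^2,
$$
with $w=1+|X|^2v$.

Fix $R$. On $\{b\le R\}$ we have $s\le R$. So for large $t$, (4.2) shows that $v$ is bounded there and that this equation is uniformly parabolic with bounded coefficients. The interior Krylov–Safonov and Schauder estimates [Lb] bound all derivatives of $v$ on smaller balls, uniformly for large $t$. The same then holds for $\ell=v(2+b^2v)$.

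The supremum of the admissible products $pc$ in Step 2 is at least $\lambda_*$. Interpolating with (4.2), we obtain
$$
\|\ell-1\|_{C^j(\{|X|\le R\})}=O(e^{-\lambda t})\qquad\text{for all }j,\ R,\ \lambda<\lambda_* . \tag{4.3}
$$

**Step 4: convergence in the original coordinates.** Define $F_t:\overline M\to\mathbb R^n$ by $F_t(r\theta)=b(r,t)\theta$ for $\theta\in\mathbb S^q$. Then $g(t)=F_t^*G_t$ and $\partial_tF_t=V_t\circ F_t$, where
$$
G_t=|dX|^2-\frac{\ell\,(X\cdot dX)^2}{1+|X|^2\ell},\qquad V_t=\Big[\tfrac12X\cdot\nabla\ell+q(\ell-1)\Big]X .
$$
Let $G_\infty$ be the metric obtained by setting $\ell=1$. It is the complete hyperbolic metric on $\mathbb R^n$. By (4.3), $G_t-G_\infty$ and $V_t$ are $O(e^{-\lambda t})$ in $C^\infty_{\rm loc}(\mathbb R^n)$. In particular:

$(*)$ For each $R$, a trajectory of $V_t$ that lies in $\{|X|\le R\}$ at a sufficiently late time moves by less than $1$ afterwards.

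Let $r_*$ be the supremum of those $r$ for which $b(r,\cdot)$ is bounded. By $(*)$, $r_*>0$. On compact subsets of $M_{r_*}$, differentiate the equation for $F_t$ in space and apply Gronwall's inequality. This shows that $F_t$ converges to a map $F_\infty$ at rate $O(e^{-\lambda t})$ in every $C^j$ norm.

The divergence of $V_t$ is integrable in time along these trajectories, so $\det dF_\infty>0$. Being radial, $F_\infty$ is injective.

It is also onto. Given $R$, take a late time $t$ and $r<r'$ with $b(r,t)=R$ and $b(r',t)=R+1$. By $(*)$, $r<r'\le r_*$ and $|F_\infty(r\theta)|\ge R-1$.

Thus $g_\infty=F_\infty^*G_\infty$ is complete and hyperbolic on $M_{r_*}$, and $g(t)\to g_\infty$ at the stated rate. Since $b$ is increasing in $r$, we have $b(r,t)\to\infty$ for $r\ge r_*$. ∎

## 5. Proofs of Theorems 2 and 3

### Proof of Theorem 2

Rescaling by the function $\xi$ in (1.2) reduces the theorem to $m=1$. The hypotheses become
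$$\text{(a)}\ \ \ell(\cdot,0)\ge1,\ \ \kappa\ge\coth S_0;\qquad\qquad\text{(b)}\ \ \ell(\cdot,0)\le1,\ \ \kappa\le\coth S_0 .$$
In case (a) we have $w^2\ge1$ initially. So $w>0$ in both cases.

We first show that the inequality for $\ell$ is preserved. This needs an argument because the boundary value $\kappa^2-B^{-2}$ involves the unknown $B$.

Fix $T'<T$ and let $C_0=q(1+\max_{[0,T']}S)$. The function
$$\Theta(\mu,S)=\sqrt\mu\,\coth(\sqrt\mu\,S)$$
has $\Theta_\mu>0$ and $\Theta_S<0$. Choose $N$ so large that
$$\mu\mapsto\Theta\big(\mu,\,S_0+C_0(\mu-1)/N\big)$$
has positive derivative at $\mu=1$.

In case (a), let $\mu(t)=1-\epsilon e^{Nt}$, with $\epsilon>0$ small depending on $N$ and $T'$. Suppose that $\min\ell=\mu$ for the first time at some $t\le T'$.

At an interior minimum, (2.5) gives $\ell_t\ge2q\mu(1-\mu)>0$, whereas $\ell_t\le\mu'<0$. So the minimum is on the boundary, and $\kappa^2=\mu+B^{-2}$. From $\ell\ge\mu$ we get $B\ge\sinh(\sqrt\mu S)/\sqrt\mu$, and hence $\kappa\le\Theta(\mu,S)$.

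Up to this time, (2.9) gives $S'\ge-C_0\epsilon e^{Nt}$. Therefore $S\ge S_0+C_0(\mu-1)/N$, and
$$\kappa\le\Theta\big(\mu,\,S_0+C_0(\mu-1)/N\big)<\Theta(1,S_0)=\coth S_0 .$$
This is a contradiction. Letting $\epsilon\to0$ gives $\ell\ge1$.

In case (b), the same argument with $\mu=1+\epsilon e^{Nt}$ and all inequalities reversed gives $\ell\le1$.

By (2.9), $S$ is nondecreasing in case (a) and nonincreasing in case (b). If $S$ were constant, (2.9) would force $\ell\equiv1$, and $g$ would be the model solution. So $S(t_1)\ne S_0$ for some $t_1$.

In case (a), $B\ge\sinh S_0$, so $T=\infty$ by Lemma 3.2. By (2.10),
$$S'\ge q\big(\coth S_0-\coth S(t_1)\big)>0\qquad(t\ge t_1).$$
Thus $B\to\infty$. Since $\eta_\infty\ge q\coth S_0>q$, Theorem 1 applies.

In case (b), $S'\le q(\coth S_0-\coth S(t_1))<0$ for $t\ge t_1$. This forces $T<\infty$. ∎

### Proof of Theorem 3

**Step 1: a short-time bound independent of $\eta$.** Choose $A_0>0$ with $\ell(\cdot,0)\ge-A_0$ and $\pi/\sqrt{A_0}<S_0$. Let $A$ and $\sigma$ solve
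$$A'=2qA(1+A),\quad A(0)=A_0;\qquad\sigma'=-q\big(3\sqrt{2A_0}+\sigma\big),\quad\sigma(0)=S_0.$$
Choose $t_0>0$ such that $A\le2A_0$ and $\sigma\ge S_0/2$ on $[0,t_0]$.

If $\ell\ge-A$ and $B\le A^{-1/2}$ at some time, then
$$
S=\int_0^B\frac{db}w\le\int_0^{A^{-1/2}}\frac{db}{\sqrt{1-Ab^2}}=\frac\pi{2\sqrt A}<\frac{S_0}2 . \tag{5.1}
$$
In particular $B>A^{-1/2}$ at $t=0$.

As long as $t\le t_0$ and $B\ge A^{-1/2}$, the boundary value of $\ell$ exceeds $-A$. Since $-A$ solves the logistic equation, $\ell\ge-A$ everywhere. Then (2.11) gives $S\ge\sigma\ge S_0/2$. By (5.1), $B$ cannot reach $A^{-1/2}$.

With Lemma 3.2 we conclude that $T>t_0$, and that
$$B\ge(2A_0)^{-1/2},\qquad S\ge S_0/2\qquad\text{on }[0,t_0].$$
On this interval $\kappa\ge\kappa(0)/2$, and $\kappa(0)$ is determined by $g_0$. So Lemma 3.1 gives $\psi\ge\psi_1$ on $[0,t_0]$, with $\alpha$ depending only on $g_0$.

**Step 2: later times.** Put $\delta=(1+\alpha)^{-1/2}$ and $B_0=\delta S_0/2$. Choose $\Lambda$ with
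$$\Lambda/q>1+2/B_0+4\sqrt\alpha+S_0 .$$
By (3.3), $B(t_0)\ge B_0$. Hence $\kappa B>2$ at time $t_0$.

For $t\ge t_0$, as long as $\kappa B\ge1$, we have $\psi\ge0$ on $\partial M$, so $\psi\ge\psi_1$ persists. By (3.3) and (2.11),
$$B\ge\delta S,\qquad S'\ge q\Big(\kappa-\frac1{\delta S}-4\sqrt\alpha-S\Big).$$
The last expression is positive when $S=S_0/2$. So $S\ge S_0/2$, $B\ge B_0$ and $\kappa B>2$.

Thus $\kappa B$ never reaches $1$, and $B\ge B_0$ on $[t_0,T)$. Lemma 3.2 gives $T=\infty$. Finally $\eta_\infty/q>1+1/B_0$, so $B_c<B_0$ and Theorem 1 applies. ∎

## 6. Proof of Theorem 4(a)

Condition (i) is equivalent to $(\kappa^{-2})'\le2q(1-\kappa^{-2})$. This inequality is invariant under the rescaling of §2, and so is condition (ii). We may therefore assume (4.1).

Fix $r\in(0,r_0)$. We must show that $b(r,\cdot)$ is bounded. Since $w\ge b$, for each $j>0$ we have
$$
\int_r^{r_0}ab^{-j}\,dr=\int_{b(r,t)}^{B(t)}\frac{db}{b^jw}\le\frac1{j\,b(r,t)^j}. \tag{6.1}
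$$
Also, by (2.2),
$$
(\log ab^{-1})_t=(q-1)D,\qquad(\log ab^{-q})_t=-q(q-1)(\ell-1). \tag{6.2}
$$

**Case (i).** Since $c_*>0$, we have $B^{-2}\le C_1e^{-\nu t}$ for some $\nu\in(0,2q)$. By (2.7) and (i), there is $t_1$ such that
$$D_s+q\kappa D\ge-q\kappa B^{-2}\qquad\text{on }\partial M\times[t_1,\infty).$$
Choose $C_2>C_1$ with $D>-C_2e^{-\nu t}$ at time $t_1$. We claim that this inequality persists.

A first point of equality cannot be the centre, where $D=0$. On the boundary it would have $D_s\le0$, and so $D\ge-B^{-2}$, which is impossible. Elsewhere, (2.6) would give $D_t\ge2qC_2e^{-\nu t}$, whereas $D_t\le\nu C_2e^{-\nu t}$. This proves the claim.

By (6.2), $a/b$ has a positive lower bound on $[r,r_0]\times[0,\infty)$. Now (6.1) with $j=1$ bounds $b(r,t)$.

**Case (ii).** Let $\kappa\to\kappa_\infty$ and put $\theta=\kappa_\infty^2-1>0$. We show that the sphere at $r$ falls behind the boundary at a linear rate.

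By (2.8), $\max\ell-1\le\theta+o(1)$. So (6.2) and (6.1) with $j=q$ give $\log b(r,t)\le(q-1)\theta t+o(t)$. Since $\sinh s\le b$,
$$
\limsup_{t\to\infty}s(r,t)/t\le(q-1)\theta. \tag{6.3}
$$

Next fix $p>q$ with $p(q+p)\ge q(1+p)(\kappa_\infty+1)$. By (2.12),
$$W_p'=\int_0^Sb^p\big[P_\kappa(h)-p(q-1)b^{-2}\big]ds,$$
where
$$P_\kappa(h)=p(q+p)\kappa h-(p^2-q)h^2-q(1+p).$$
The polynomial $P_\kappa$ is concave, and
$$P_\kappa(1)=p(q+p)(\kappa-1),\qquad P_\kappa(\kappa)=q(1+p)(\kappa^2-1).$$
Hence $P_{\kappa_\infty}\ge q(1+p)\theta$ on $[1,\kappa_\infty]$.

On $\{b\ge R\}$ we have $1\le h^2\le\kappa_\infty^2+R^{-2}+o(1)$. So for a large fixed $R$ and all large $t$, the bracket in the integral is at least $qp\theta$ on this set. The region $\{b\le R\}$ contributes a bounded amount to both $W_p$ and $W_p'$. Thus
$$W_p'\ge qp\theta\,W_p-C.$$
Since $W_p\to\infty$ and $W_p\le B^p/p$, it follows that $\liminf t^{-1}\log B\ge q\theta$.

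The integrand in (2.9) is at least $w/\bar w-1$. Therefore $S'\ge q(\operatorname{arsinh}B-S)$, and so $c_*\ge q\theta$.

Choose $c$ with $(q-1)\theta<c<q\theta$. By (6.3) and (4.2), $\sup_{M_r}(\ell-1)\le Ce^{-\epsilon t}$ for some $\epsilon>0$. Then (2.9) gives $s_t\le Ce^{-\epsilon t}(1+s)$ at $r$, so $s(r,\cdot)$ is bounded. Since $\ell$ is bounded, $b(r,\cdot)$ is bounded too. ∎

## 7. Proof of Theorem 4(b)

We show that at high frequency the growth of $B$ is controlled by $\langle f\rangle$, while the second identity in (6.2) involves $\langle f^2\rangle$. Under (1.3), radial lengths then contract at the boundary.

Write $f_0=\langle f\rangle>1$ and let $\omega\ge1$. In Steps 1 and 2, constants depend only on $n$ and $f$, but the meaning of "large $t$" may depend on the solution.

Fix $R$ with $1+2R^{-2}<f_0^2$, and let $\zeta=S-s$ be the distance to the boundary. By Lemma 2.1 and (2.8), for large $t$ we have $0<h\le C$ on $\{b\ge R\}$. On this set,
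$$
|\zeta_t|=q\Big|\int_s^S(h_s+h^2-1)\,ds\Big|\le C(1+\zeta). \tag{7.1}
$$
By §4, $B\to\infty$. Moreover, on $\{b=R\}$ we have $\zeta\to\infty$ and $h\to\sqrt{1+R^{-2}}<f_0$.

**Step 1: a boundary layer estimate.** By (2.4), on $\{b\ge R\}$,
$$(\partial_t-\Delta)h\le Q(h):=qh(1+2R^{-2}-h^2).$$
On $[f_0,\infty)$ we have $Q\le Q(f_0)=:-2\sigma<0$.

Write $f(\tau)=f_0+\operatorname{Re}\sum_{j\ge1}c_je^{ij\tau}$, and put
$$U(y,\tau)=\operatorname{Re}\sum_{j\ge1}c_j\exp\big(ij\tau-(1+i)\sqrt{j/2}\;y\big).$$
Then $U_\tau=U_{yy}$ and $U(0,\cdot)=f-f_0$. For $y\ge0$,
$$(1+y)(|U|+|U_y|)\le Ce^{-y/2}.$$

With $y=\sqrt\omega\,\zeta$ and a constant $A>0$, define
$$\Gamma=U(y,\omega t)+A\omega^{-1/2}(1-e^{-y/2}),\qquad Z=h-\Gamma .$$
By (7.1),
$$
\begin{aligned}
(\partial_t-\Delta)\Gamma&=\tfrac14A\sqrt\omega\,e^{-y/2}+(\zeta_t+qh)\big(\sqrt\omega\,U_y+\tfrac12Ae^{-y/2}\big)\\
&\ge\big(\tfrac14A\sqrt\omega-C\sqrt\omega-CA\big)e^{-y/2}-CA\omega^{-1/2}.
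\end{aligned}
$$
Where $Z\ge f_0$ we have $h\ge f_0-|U|$, and so $Q(h)\le-2\sigma+Ce^{-y/2}$. Choose first $A$ and then $\omega_0$ large. For $\omega\ge\omega_0$ we obtain
$$(\partial_t-\Delta)Z\le-\sigma\qquad\text{wherever }Z\ge f_0 .$$

On $\partial M$ we have $Z=f_0$. On $\{b=R\}$ we have $Z<f_0$ for large $t$. So, while it exceeds $f_0$, the maximum of $Z$ over $\{b\ge R\}$ decreases at rate at least $\sigma$. Hence, for large $t$,
$$
h\le f_0+C\omega^{-1/2}+Ce^{-\sqrt\omega\,\zeta/2}\qquad\text{on }\{b\ge R\}. \tag{7.2}
$$

**Step 2: $a(r_0,t)$ decays exponentially.** Integrating (7.2) from the boundary gives
$$\log(B/b)\le(f_0+C\omega^{-1/2})\zeta+C\omega^{-1/2}\qquad\text{on }\{b\ge R\}.$$
The width of this region tends to infinity. With $p=\sqrt q$, it follows that
$$B^p/W_p\le pf_0+C\omega^{-1/2}\qquad\text{for large }t.$$

For this $p$ the $h^2$ term in (2.12) vanishes, and $q(1+p)=p(q+p)$. Therefore
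$$(\log W_p)'\le p(q+p)\big(f_0f(\omega t)-1\big)+C\omega^{-1/2}.$$
Averaging in time and using $B^p\le CW_p$, we get
$$\limsup_{t\to\infty}\frac{\log B}t\le(q+\sqrt q)(f_0^2-1)+C\omega^{-1/2}.$$

Now integrate the second identity in (6.2) at $r=r_0$, where $\ell=f(\omega t)^2-o(1)$. This gives
$$
\limsup_{t\to\infty}\frac{\log a(r_0,t)}{qt}\le(q+\sqrt q)(f_0^2-1)-(q-1)\big(\langle f^2\rangle-1\big)+C\omega^{-1/2}.
$$
By (1.3), the right side is negative after increasing $\omega_0$.

**Step 3: a collar follows the boundary.** Fix $\omega\ge\omega_0$. Constants may now depend on the solution.

Use $(\zeta,t)$ as coordinates on $\{0\le\zeta\le1\}$ for large $t$. By (2.4) and (7.1), the bounded function $h$ solves a heat equation there with bounded drift and bounded source. Its boundary value at $\zeta=0$ is $f(\omega t)$.

Apply the local boundary $W^{2,1}_7$ estimate [Lb, Chapter VII] and the Sobolev embedding on unit time intervals. They bound $h_\zeta(\cdot,t)$ in $C^{1/2}[0,\frac12]$, uniformly for $t\ge t_1$ with $t_1$ large. The same bound holds for $k=h^2-h_\zeta$.

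Hence, for fixed $r$, as long as $\zeta(r,t)\le\frac12$,
$$
\zeta_t=q\int_s^S(k-1)\,ds\le\big(\partial_t\log a(r_0,t)+C\zeta^{1/2}\big)\zeta . \tag{7.3}
$$
By Step 2 there are $\nu>0$ and $C_1\ge1$ with
$$a(r_0,t)\le C_1a(r_0,t_1)e^{-2\nu(t-t_1)}\qquad(t\ge t_1).$$
Choose $\zeta_0\in(0,\frac12]$ with $C\zeta_0^{1/2}\le\nu$. Then choose $r<r_0$ with $\zeta(r,t_1)<\zeta_0/C_1$. As long as $\zeta\le\zeta_0$, (7.3) gives
$$\zeta(r,t)\le C_1\zeta(r,t_1)e^{-\nu(t-t_1)}<\zeta_0 .$$
So this bound holds for all $t\ge t_1$.

Since $h$ is bounded on this collar, $b(r,t)\ge B(t)e^{-C\zeta_0}\to\infty$. Therefore $r_*\le r<r_0$. ∎
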